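\documentclass[pre,aps,onecolumn]{revtex4}
\usepackage{amsmath,bm}
\newcommand{\B}[1]{{\bm{#1}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Rey}{{\rm Re}}
\newcommand{\De}{{\rm De}}
\newcommand{\El}{{\rm El}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Crossover from drag enhancement to drag reduction by rod-like polymers, without closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the crossover from drag enhancement to drag reduction by rod-like polymers from the Navier-Stokes equations and the kinetic equation for Brownian rods, with no closure. A lower bound on the drag is proved for all flows, laminar or turbulent. It shows that in a plane channel the drag is enhanced up to a Reynolds number Re that diverges with the concentration. In a channel with undulating, sliding walls we prove the crossover itself. At small Re the rods enhance the drag of every flow. At larger Re and large concentration there is a steady flow whose drag approaches a concentration-independent asymptote, with a drag reduction as close to 100\% as desired. At small concentration drag reduction occurs for all three-dimensional initial data. The drag-reduced flows are laminar; turbulent drag reduction is not proved.
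\end{abstract}
\maketitle

\section{Introduction}

A little dissolved polymer can lower the power needed to drive a wall-bounded flow \cite{Virk75}. Rod-like polymers do so only when the Reynolds number Re is large enough, and at lower Re they raise it \cite{Virk96,Source}. Our purpose is to obtain both effects from the equations of motion.

We measure the drag by the mean dissipation $D$ per unit mass, at given wall velocities and throughput. With $D_N$ the value for the pure solvent, the drag reduction is $DR=1-D/D_N$. In a plane channel of half-width $L$ and mean velocity $\tilde V$, the Fanning coefficient is $f=2DL/\tilde V^3$.

Amarouchene et al.\ \cite{Source} measured the crossover and reproduced it with the balance-equation theory of Refs.~\cite{Benzi05,Ching06}, which is reviewed in Ref.~\cite{RMP}. That theory closes the orientation moments, models the turbulent dissipation and Reynolds stress, and interpolates between a laminar and a turbulent effective viscosity. Simulations support parts of it, but they too close the moments \cite{Benzi08}. Even the enhancement cannot be settled by a laminar calculation: the solvent may be turbulent, and rods can drive chaotic flows of their own at low Re \cite{Puggioni}. The closest rigorous bounds known to us concern order parameters of active rods \cite{Weady}. We know of no earlier derivation of the crossover that is free of closure.

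Section II describes the flows and states the results. Section III proves the lower bound and applies it at low and high Re. In Sec.~IV we solve the undulating channel, prove drag reduction and compare with the earlier theory. Section V lists what remains open.

\section{Model and main results}
\subsection{Flow geometry and polymer}

Let $\B U$ be the velocity and $\B E$ the rate of strain, with $|\B E|^2=E_{ij}E_{ij}$. The rod directions $\B n$ have density $\psi$ with respect to the uniform probability measure $dn$ on the sphere. We write $\av{\cdot}=\int(\cdot)\psi\,dn$, $e=\B n\cdot\B E\B n$, and $\B j_{A}=A\B n-(\B n\cdot A\B n)\B n$ for a matrix $A$. With $(\nabla U)_{ij}=\partial_jU_i$, the equations of motion are \cite{DE}
\begin{align}
&\partial_t\B U+\B U\cdot\nabla\B U=-\nabla p+\nu_0\nabla^2\B U+\nabla\cdot\B\sigma,\qquad\nabla\cdot\B U=0,\label{NS}\\
&\partial_t\psi+\B U\cdot\nabla\psi+\nabla_n\cdot(\B j_{\nabla U}\psi)=\gamma\Delta_n\psi,\label{FP}\\
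&\B\sigma=\mu\big[\av{e\,\B n\B n}+6\kappa\gamma(\av{\B n\B n}-\B I/3)\big].\label{stress}
\end{align}
Here $\gamma>0$ is the Brownian rotational frequency, and $\beta\equiv\mu/\nu_0$ is proportional to the concentration. The stress of Ref.~\cite{Source} has $\mu=6\nu_p$ and $\kappa=0$. The full stress of Ref.~\cite{DE} has $\kappa=1$. Our results hold for both.

The container is smooth, and is bounded or periodic in each direction. Its walls move tangentially with a prescribed smooth steady velocity, and any throughput is prescribed. A \emph{flow} is a classical solution for all $t>0$, with arbitrary initial data. An overbar denotes the average over the volume and over $0<t<T$, with $T\to\infty$ along any sequence for which the limits exist. Thus
\begin{equation}
D=2\nu_0\overline{|\B E|^2}+\mu\,\overline{\av{e^2}}+6\kappa\mu\gamma\,\overline{\av{e}}.\label{D}
\end{equation}
The subscript $S$ refers to the Newtonian Stokes flow with the same boundary data, and $\De_S\equiv\max|\B E_S|/\gamma$.

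We use two geometries in particular. In the \emph{plane channel}, $\Rey=\tilde VL/\nu_0$ and $\El\equiv\nu_0/(\gamma L^2)$. In the \emph{undulating channel}, lengths are measured in units of the gap $h$ and the walls are
\begin{equation}
y=\eps\cos kx,\qquad y=1+\eps\cos kx .
\end{equation}
They slide along themselves with speeds $V(1-\eps/2)$ and $V(1+\eps/2)$. The throughput per unit span is $Vh$, and the flow is periodic in $x$ and $z$. Here $\Rey=Vh/\nu_0$ and $\De=\eps V/(\gamma h)$, so that for a given fluid and channel $\De\propto\Rey$. In the frame moving with $V$, this is a Couette flow whose walls carry a travelling bending wave.

\subsection{Results}

\noindent{\bf Theorem 1.} \emph{There is an absolute constant $C$ such that every flow, in every container, obeys}
\begin{equation}
\frac{D}{D_S}\ge1+\frac{\beta}{15\,(1+C\sqrt{\De_S})^2}.\label{bound}
\end{equation}

\noindent{\bf Corollary.} \emph{(a) For a given container and fluid, with the driving scaled in proportion to Re, every flow has $DR<0$ when Re is small enough. (b) In the plane channel every flow has more drag than every Newtonian flow, turbulent or not, for all}
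\begin{equation}
\Rey\le\Rey_*\equiv c\,\min\{\beta,\sqrt{\beta/\El}\},\label{Restar}
\end{equation}
\emph{provided $\Rey_*\ge1$. Here $c>0$ is an absolute constant.}

\medskip
\noindent{\bf Theorem 2.} \emph{In the undulating channel fix $k$, Re and $\beta$, and fix De outside a discrete set that depends on $\beta$. For all small $\eps$ there is a steady flow with}
\begin{equation}
D=\eps^2\,\frac{\nu_0V^2}{h^2}\,[d+o(1)],
\end{equation}
\emph{where $d$ is given by Eq.~(\ref{d}) below. For small $\eps$ all Newtonian flows have the same dissipation, and for them $d$ equals}
\begin{equation}
d_N=1+\Re\frac{i\omega\,t_k^2}{t_q-t_k},\qquad\omega=k\Rey,\quad q^2=k^2+i\omega,\quad t_q=q\tanh\frac q2 .\label{dN}
\end{equation}

\noindent{\bf Theorem 3.} \emph{(a) At any $k$ and Re, $d$ can be made arbitrarily close to}
\begin{equation}
d_\infty=1+k^4/2
\end{equation}
\emph{by taking first $\beta$ and then De large. Since $d_N\sim t_k^2\sqrt{k\Rey/2}$ as $\Rey\to\infty$, drag reductions arbitrarily close to 100\% occur. (b) Fix any $\Rey>0$, and take successively $k$ small, De large, $\beta>0$ small and $\eps$ small. Then every three-dimensional flow has $DR>0$.}

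\medskip
In both cases, part (a) of the Corollary applies to the same fluid in the same channel when $V$ is lowered. The effect of the rods on the drag therefore changes sign as Re increases.

\section{Theory of drag enhancement by rod-like polymers}
\subsection{Balance equations and the lower bound}

Define, at each point and time,
\begin{equation}
\Lambda^2=\av{e^2},\qquad\Gamma^2=\int|\nabla_n\psi|^2dn .
\end{equation}
Multiply Eq.~(\ref{FP}) by $1+\ln\psi$ and by $2\psi$, and use $\nabla_n\cdot\B j_{\nabla U}=-3e$. This gives the standard balances \cite{DE,Weady}
\begin{align}
\frac d{dt}\iint\psi\ln\psi&=\int\Big(3\av e-\gamma\int\frac{|\nabla_n\psi|^2}{\psi}dn\Big)d\B r,\\
\frac d{dt}\iint\psi^2&=\int\Big(3\int e\psi^2dn-2\gamma\Gamma^2\Big)d\B r .
\end{align}
Both functionals are nonnegative. Hence, up to terms $O(1/T)$,
\begin{equation}
\overline{\av e}\ge0,\qquad2\gamma\overline{\Gamma^2}\le3\,\overline{\textstyle\int e\psi^2dn}.\label{bal}
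\end{equation}
The rods can avoid being stretched only by crowding onto the curve $e=0$, and this makes $\Gamma$ large. The following lemma makes the statement quantitative. In this subsection $C$ denotes absolute constants.

\medskip
\noindent{\bf Lemma 1.} \emph{For every probability density $\psi$ and every symmetric traceless $\B E$,}
\begin{equation}
|\B E|\le\Lambda\big(\sqrt{15/2}+C\Gamma\big),\qquad\Big|\int e\psi^2dn\Big|\le C\Lambda\Gamma.\label{lemma}
\end{equation}

\noindent\emph{Proof.} Let $N=\int(\psi^{3/2}+|\nabla_n\psi^{3/2}|)\,dn$. The Cauchy-Schwarz inequality and the Poincar\'e inequality $\|\psi-1\|_2\le\Gamma$ give $1\le N\le1+3\Gamma$.

Scale $\B E\ne0$ so that its eigenvalues are $1,-\alpha,-(1-\alpha)$ with $0\le\alpha\le1/2$. Take the polar axis along the first eigenvector. Let $\xi$ be the cosine of the polar angle and $\phi$ the azimuth, so that $dn=d\xi\,d\phi/4\pi$. Then
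\[
e=(1+Q)\xi^2-Q,\qquad Q=\alpha\cos^2\phi+(1-\alpha)\sin^2\phi,\qquad\tfrac12\sin^2\phi\le Q\le1 .
\]
For $\tau\le1/2$ the set $\{|e|<\tau\}$ lies in the band $\xi^2\le3/4$. On each meridian it satisfies $|\xi^2-\xi_0^2|<\tau$, where $\xi_0^2=Q/(1+Q)\ge\frac14\sin^2\phi$. Its length in $\xi$ is therefore
\[
\ell(\phi)\le C\min\{\sqrt\tau,\ \tau/|\sin\phi|\},\qquad\text{so that}\qquad\int\ell^3d\phi\le C\tau^2 .
\]
Let $M(\phi)$ be the maximum of $\psi^{3/2}$ on the meridian within the band. It is at most the mean of $\psi^{3/2}$ there plus its total variation. Since $|\partial_\xi|\le2|\nabla_n|$ in the band, $\int M\,d\phi\le CN$. H\"older's inequality now gives
\[
\int_{|e|<\tau}\psi\,dn\le\int\ell\,M^{2/3}d\phi\le C(\tau N)^{2/3}.
\]
Choose $\tau$ as a small multiple of $1/N$, so that the right side is at most $1/2$. Then $\Lambda^2\ge\tau^2/2$. Undoing the scaling,
\begin{equation}
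|\B E|\le C\Lambda(1+\Gamma).\label{crude}
\end{equation}
This proves the first claim for $\Gamma\ge1/15$. For smaller $\Gamma$ it follows from $\int e^2dn=\frac2{15}|\B E|^2$, which implies $\Lambda^2\ge(\frac2{15}-\Gamma)|\B E|^2$.

For the second claim, the Sobolev embedding $W^{1,1}\subset L^2$ on the sphere gives $(\int\psi^3dn)^{1/2}\le CN$. Hence $|\int e\psi^2dn|\le C\Lambda N$, which suffices for $\Gamma\ge1$. For $\Gamma\le1$ use $\int e\,dn=0$ and Eq.~(\ref{crude}):
\[
\Big|\int e(\psi^2-1)dn\Big|\le|\B E|\,\|\psi-1\|_2\|\psi+1\|_2\le C\Lambda\Gamma.\qquad\Box
\]

\noindent\emph{Proof of Theorem 1.} Put $P=\overline{\Lambda^2}$ and $s_0^2=\overline{|\B E_S|^2}$. Testing the Stokes equations with $\B U-\B U_S$ gives $\overline{\B E:\B E_S}=s_0^2$. Hence $\overline{|\B E|^2}\ge s_0^2$, and Eqs.~(\ref{D}) and (\ref{bal}) yield
\begin{equation}
D\ge D_S+\mu P,\qquad D_S=2\nu_0s_0^2 .\label{DP}
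\end{equation}
The second inequalities in Eqs.~(\ref{bal}) and (\ref{lemma}) give $\overline{\Gamma^2}\le CP/\gamma^2$. The first inequality in Eq.~(\ref{lemma}) then gives
\[
s_0^2\le\overline{|\B E|\,|\B E_S|}\le\sqrt{15P/2}\;s_0+C\,\De_S\,P .
\]
With $X=\sqrt P/s_0$, $A_1^2=15/2$ and $A_2^2=C\De_S$, this reads $1\le A_1X+A_2^2X^2$. Therefore $X\ge1/(A_1+A_2)$. Inserting this in Eq.~(\ref{DP}) proves Eq.~(\ref{bound}). $\Box$

\subsection{Low Re flows}

As $\Rey\to0$ for a given fluid, $\De_S\to0$ and the right side of Eq.~(\ref{bound}) tends to $1+\beta/15$. For the solvent let $\B w=\B U-\B U_S$, in units of the driving velocity and the container size. Its energy balance gives
\[
\overline{|\nabla\B w|^2}\le C\Rey\Big[\big(\overline{|\nabla\B w|^2}\big)^{1/2}+\overline{|\nabla\B w|^2}\Big],
\]
with $C$ depending on the geometry. Thus $D_N=D_S[1+O(\Rey^2)]$, which proves part (a) of the Corollary.

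\subsection{High Re flows}

In the plane channel $D_S=3\nu_0\tilde V^2/L^2$ and $\De_S=3\,\El\,\Rey/\sqrt2$. Theorem 1 becomes
\begin{equation}
f\ge\frac6{\Rey}\Big[1+\frac{\beta}{15(1+C\sqrt{\El\,\Rey})^2}\Big].\label{fbound}
\end{equation}
The background method \cite{CD} bounds every Newtonian channel flow by $f_N\le C_1(1+1/\Rey)$, with $C_1$ absolute. Hence $f>f_N$ whenever
\[
\beta>C_2(1+\Rey)(1+\El\,\Rey)
\]
for a suitable absolute $C_2$. If $\Rey\le\Rey_*$ and $\Rey_*\ge1$, the right side is at most $2C_2(\Rey_*+\El\,\Rey_*^2)\le2C_2(c+c^2)\beta$. Taking $c$ small proves part (b).

\section{Solution in the undulating channel}
\subsection{Setting up the equations}

From now on the units are $h$ and $V$. Write $\B U=\B e_x+\eps\B v$ and $\gamma=\eps g$, with $g=1/\De$. We seek a steady planar flow with $\psi$ even in $n_z$, so that there is no spanwise force. The equations become
\begin{align}
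&\Rey\,\B U\cdot\nabla\B v=-\nabla\pi+\nabla\cdot\B T,\qquad\B T=2\B E_v+\beta\av{(e_v+6\kappa g)\B n\B n},\label{mom}\\
&\B U\cdot\nabla\psi+\eps\nabla_n\cdot(\B j_{\nabla v}\psi)=\eps g\Delta_n\psi .\label{kin}
\end{align}
Use the stream function $s\in[0,1]$ as a coordinate, with $y=s+\eps\eta(x,s)$. Then
\[
\B v=\frac{(-\eta_s,\eta_x,0)}{1+\eps\eta_s},\qquad\B U\cdot\nabla=\frac{\partial_x}{1+\eps\eta_s}.
\]
The boundary conditions, with the upper sign at $s=0$ and the lower at $s=1$, are
\begin{equation}
\eta=\cos kx,\qquad1+\eps\eta_s=\frac{(1+\eps^2k^2\sin^2kx)^{1/2}}{1\mp\eps/2}.\label{bc}
\end{equation}
We call a function \emph{clamped} if it vanishes at $s=0,1$ together with its $s$ derivative.

Let $\psi_0(\B n)$ be the stationary distribution in the unit shear $\B v=y\B e_x$. The stationary operator is elliptic, and by the maximum principle it is invertible on functions of zero mean. So $\psi_0$ is unique, positive, smooth and analytic in De. We need its moments
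\begin{equation}
a=\av{(n_x^2-n_y^2)^2},\quad b=\av{n_x^2n_y^2},\quad m=\av{(n_x^2-n_y^2)n_xn_y},\quad\Phi=\De\,b+6\kappa\av{n_xn_y},
\end{equation}
which satisfy $m^2\le ab$. The total shear stress at shear rate $S$ is $S+\beta g\,\Phi(S/g)$. Its slope at $S=1$ is $1+\beta\Phi'(\De)$. Since $\Phi$ is analytic and $\Phi'(0)=1/15+\kappa/5>0$, this slope vanishes at most on a discrete set of De. That is the set excluded in Theorem 2.

The solution at $\eps=0$ will be
\begin{equation}
\psi=\psi_0,\qquad\eta_0=\tfrac12(s-s^2)+\Re[\zeta(s)e^{ikx}],\qquad\zeta=1+\chi,\quad\chi\ \text{clamped}.\label{zero}
\end{equation}
The oscillating strain has amplitudes $e_1=-ik\zeta'$ for $E_{xx}$ and $e_2=-\zeta''-k^2\zeta$ for $2E_{xy}$. Define Hermitian forms by
\begin{align}
\mathcal A(\zeta,\zeta)&=\int_0^1\big[(4+\beta a)|e_1|^2+(1+\beta b)|e_2|^2+2\beta m\,\Re(e_1e_2^*)\big]ds,\\
\mathcal I(\zeta,\zeta)&=\int_0^1(|\zeta'|^2+k^2|\zeta|^2)\,ds .
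\end{align}
At $\eps=0$, Eq.~(\ref{mom}) is the constant-coefficient problem
\begin{equation}
\mathcal A(\zeta,\varphi)+i\omega\mathcal I(\zeta,\varphi)=0\quad\text{for all clamped }\varphi .\label{weak}
\end{equation}
The polymer part of $\mathcal A$ is nonnegative and the solvent part is coercive. By the Lax-Milgram lemma there is a unique solution.

Direct integration gives
\[
\mathcal A(\zeta,1)+i\omega\mathcal I(\zeta,1)=F\int_0^1\zeta\,ds,\qquad F\equiv(1+\beta b)k^4+i\omega k^2 .
\]
The real part of Eq.~(\ref{weak}) with $\varphi=\zeta-1$ then shows that $\mathcal A(\zeta,\zeta)=\Re(F\int\zeta)$. The mean shear contributes $1+\beta\Phi/\De$ to the scaled dissipation, and the wave contributes $\mathcal A(\zeta,\zeta)/2$. Thus
\begin{equation}
d=1+\frac{\beta\Phi(\De)}{\De}+\frac12\Re\Big(F\int_0^1\zeta\,ds\Big).\label{d}
\end{equation}

For $\beta=0$ the problem is Taylor's waving sheet with inertia \cite{Taylor,Tuck}, placed in a channel. The equation is $(\partial_s^2-k^2)(\partial_s^2-q^2)\zeta=0$, with solution
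\[
\zeta_N=\frac1{t_q-t_k}\Big[t_q\frac{\cosh k(s-\frac12)}{\cosh(k/2)}-t_k\frac{\cosh q(s-\frac12)}{\cosh(q/2)}\Big].
\]
Here $F=k^2q^2$ and $F\int\zeta_N=2i\omega t_kt_q/(t_q-t_k)$. Its real part gives Eq.~(\ref{dN}). The large-Re form follows from $t_q\sim\sqrt{i\omega}$.

\subsection{Existence of the steady flow}

We now continue Eq.~(\ref{zero}) to an exact solution for $\eps>0$. On the periodic strip in $(x,s)$ take $\eta\in H^5$, written as a fixed extension of the data (\ref{bc}) plus a clamped unknown. Take $\psi-1$ in $\mathcal H$, the space of $H^3$ functions on the strip with values in $H^4(S^2)$, of zero spherical mean and even in $n_z$.

Equation (\ref{kin}) is equivalent to
\begin{equation}
\psi=1+K_\eps\big[\eps g\,\eta_s\Delta_n\psi-(1+\eps\eta_s)\nabla_n\cdot(\B j_{\nabla v}\psi)\big],\qquad K_\eps=\eps(\partial_x-\eps g\Delta_n)^{-1}.\label{fix}
\end{equation}
On $e^{ijkx}$ times a spherical harmonic of degree $l\ge1$, the operator $K_\eps$ multiplies by $\eps/[ijk+\eps g\,l(l+1)]$. Let $K_0$ be the average over $x$ followed by $(-g\Delta_n)^{-1}$. For $j\ne0$,
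\[
\frac{\eps(l+1)}{|ijk+\eps g\,l(l+1)|}\le C\sqrt\eps .
\]
So $K_\eps\to K_0$ in norm, as operators that gain one derivative in $\B n$. Also $\|K_\eps\Delta_n\|\le1/g$, so the first term in Eq.~(\ref{fix}) is $O(\eps)$.

The space $H^3$ is an algebra in two dimensions. The curl of Eq.~(\ref{mom}) and Eq.~(\ref{fix}) therefore define a smooth map of $(\eta,\psi)$ into $H^1\times\mathcal H$. This map and its derivative are continuous in $\eps$ at $\eps=0$. There the map vanishes at Eq.~(\ref{zero}), because the $x$ average of $\nabla\B v$ is the unit shear.

It remains to invert the derivative at this point. Denote the increments by $(\delta\eta,\delta\psi)$ and the $x$ average by $[\cdot]$. For a given right-hand side the linear system is triangular.
\begin{enumerate}
\item Since $K_0$ averages over $x$, the part $\delta\psi-[\delta\psi]$ is read off directly.
\item The only nonzero entry of $[\nabla\delta\B v]$ is the shear $\delta S=-[\delta\eta]_{ss}$. Inverting the stationary operator on the sphere gives $[\delta\psi]=\delta S\,\partial_S\psi_0$ plus known terms.
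\item The $x$ average of the curl equation is then $(1+\beta\Phi')[\delta\eta]_{ssss}=$ known terms. It has a unique clamped solution, since $1+\beta\Phi'\ne0$. This fixes $[\delta\psi]$.
\item The remainder $\delta\eta-[\delta\eta]$ solves a clamped fourth-order problem with constant coefficients and a known source. As in Eq.~(\ref{weak}), its viscous part is coercive and its inertial part is skew. The Lax-Milgram lemma and elliptic regularity give a unique solution in $H^5$.
\end{enumerate}

The implicit function theorem now gives a solution for small $\eps$, which tends to Eq.~(\ref{zero}) as $\eps\to0$. By Sobolev embedding it is classical, and $\psi\to\psi_0$ in $C^1$, so $\psi>0$. Passing to the limit in Eq.~(\ref{D}) gives Eq.~(\ref{d}). This proves Theorem 2, except for the claim about all Newtonian flows, which is proved in Sec.~IV\,D.

\subsection{Large concentrations}

Matched asymptotics give $a\to1$ and $b\propto\De^{-1/3}$ at large De \cite{HL}. We need less, and prove it.

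\medskip
\noindent{\bf Lemma 2.} \emph{As $\De\to\infty$, $b\to0$, $m\to0$ and $\liminf a>0$.}

\noindent\emph{Proof.} Every weak limit of $\psi_0\,dn$ is invariant under the shear without noise. The recurrent points of that motion form the circle $n_y=0$, so $b,m\to0$. Suppose that $a\to0$ along a sequence. Then $\psi_0$ concentrates at $\pm\B e_z$.

Put $\lambda=g^{1/3}$, $X=n_x/n_z$ and $\lambda Z=n_y/n_z$. Stationarity means that $\av{Z\partial_X\varphi+\lambda^2\Delta_n\varphi}=0$ for smooth $\varphi$. Let $\theta$ be a smooth compactly supported cutoff, equal to 1 near 0, and take
\[
\varphi_1=\theta(X)\theta(\lambda Z)\frac{XZ}{1+Z^2},\qquad\varphi_2=\frac{\theta(X)\theta(\lambda Z)}{1+Z^2}.
\]
For both choices the quantity being averaged is bounded uniformly in $\lambda$. Near $\pm\B e_z$ it equals $Z^2/(1+Z^2)$ and $\partial_Z^2(1+Z^2)^{-1}$ respectively, up to $O(|X|+|\lambda Z|+\lambda)$. The first choice shows that $Z\to0$ in probability. The second then gives $0=-2$, a contradiction. $\Box$

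\medskip
\noindent\emph{Proof of Theorem 3(a).} Assume $\beta b\le1$ and put $J=\int\chi\,ds$. We have $2|me_1e_2|\le\frac a2|e_1|^2+2b|e_2|^2$. Also $|J|^2=|\int(\frac12-s)\chi'|^2\le\frac1{12}\int|\chi'|^2$. Therefore
\[
\mathcal A(\chi,\chi)\ge\tfrac12\beta ak^2\int|\chi'|^2\ge6\beta ak^2|J|^2 .
\]
Equation (\ref{weak}) with $\varphi=\chi$ gives $\mathcal A(\chi,\chi)=-\Re(FJ^*)$. Hence $|FJ|\le|F|^2/(6\beta ak^2)$. Inserting this in Eq.~(\ref{d}),
\begin{equation}
|d-d_\infty|\le\beta b\Big(1+\frac{k^4}2\Big)+\frac{3\kappa\beta}{\De}+\frac{k^4(4k^2+\Rey^2)}{12\beta a}.\label{mdr}
\end{equation}
By Lemma 2 the last term is small for large $\beta$, uniformly in large De. At fixed $\beta$ the other two terms vanish as $\De\to\infty$. Finally, $DR\to1-d/d_N$ as $\eps\to0$. $\Box$

\subsection{Small concentrations}

We first show that the steady flow $(\B U_*,\psi_*)$ determines the drag of all flows when $\beta$ is small. The argument uses relative entropy, as in Ref.~\cite{JLLO} for dumbbells. Here $C$ and $c$ depend only on $k$, Re and De. For small $\eps$ we have $|\nabla\B U_*|\le C\eps$, $\psi_*\ge c$ and $\|\psi_*\|_{C^1}\le C$.

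For any other flow set
\[
\B w=\B U-\B U_*,\qquad\Theta=\int|\psi-\psi_*|\,dn,\qquad H=\iint\psi\ln(\psi/\psi_*),
\]
and let $\|\cdot\|$ be the $L^2$ norm over the channel. The difference of the stresses is
\[
\beta\int\big[\psi\,e_w+(\psi-\psi_*)(e_*+6\kappa\eps g)\big]\B n\B n\,dn ,
\]
and its first term is dissipative. The energy balance of $\B w$ therefore gives
\begin{equation}
\frac{\Rey}2\frac d{dt}\|\B w\|^2+\|\nabla\B w\|^2\le C\eps\|\nabla\B w\|^2+C\beta\eps\|\Theta\|\,\|\nabla\B w\| .\label{en}
\end{equation}
In the velocity field $\B U$, the function $\psi_*$ satisfies Eq.~(\ref{FP}) with the source $r=\B w\cdot\nabla\psi_*+\nabla_n\cdot(\B j_{\nabla w}\psi_*)$. This source has $\int r\,dn=0$ and $|r|\le C(|\B w|+|\nabla\B w|)$. Hence
\begin{equation}
\frac{dH}{dt}=-\eps g\iint\psi\Big|\nabla_n\ln\frac\psi{\psi_*}\Big|^2-\iint(\psi-\psi_*)\frac r{\psi_*}\le-c\eps\|\Theta\|^2+C\|\Theta\|\,\|\nabla\B w\| .\label{ent}
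\end{equation}
The last step uses the $L^1$ Poincar\'e inequality for the measure $\psi_*dn$, followed by Cauchy-Schwarz.

Add $\vartheta\eps$ times Eq.~(\ref{ent}) to Eq.~(\ref{en}). Choosing $\vartheta$ small, and then $\beta$ and $\eps$ small, we obtain
\[
\frac d{dt}\Big(\frac{\Rey}2\|\B w\|^2+\vartheta\eps H\Big)\le-c\big(\|\nabla\B w\|^2+\eps^2\|\Theta\|^2\big).
\]
So $\|\nabla\B w\|^2$ and $\|\Theta\|^2$ are integrable in time, and every flow has the same $D$ as the steady one. For $\beta=0$, Eq.~(\ref{en}) alone gives this conclusion, which completes Theorem 2.

\medskip
\noindent\emph{Proof of Theorem 3(b).} It remains to show that $\partial_\beta d<0$ at $\beta=0$. This derivative is linear in $a$, $b$, $m$ and $\av{n_xn_y}/\De$, with coefficients that depend only on $k$ and Re.

To find the coefficient of $a$, set $b=m=0$. The bilinear form $\mathcal B(\zeta,\varphi)=\mathcal A(\zeta,\varphi^*)+i\omega\mathcal I(\zeta,\varphi^*)$ is then symmetric. By Eq.~(\ref{weak}), $F\int\zeta=\mathcal B(\zeta,\zeta)$, and this expression is stationary under clamped variations. Only its explicit dependence on $\beta$ contributes, so
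\begin{equation}
\partial_\beta d\big|_{\beta=0}=\frac{ak^2}2\,\Re\int_0^1(\zeta_N')^2ds+O\big(b+|m|+\De^{-1}\big).\label{deriv}
\end{equation}
Now $\chi_N=\zeta_N-1$ solves $(\partial_s^2-k^2)(\partial_s^2-q^2)\chi_N=-F$, with $F=k^3(k+i\Rey)$. As $k\to0$ at fixed Re, $\chi_N=-F[s^2(1-s)^2/24+O(k)]$ in $H^2$. Thus
\[
\Re\int_0^1(\zeta_N')^2ds=-\frac{k^6}{30240}\,[\Rey^2+O(k)],
\]
which is negative for small $k$. By Lemma 2 the right side of Eq.~(\ref{deriv}) is then negative for large De. Hence $d<d_N$ for small $\beta>0$. $\Box$

\subsection{Comparison with the earlier theory}

Reference \cite{Source} attributes the enhancement to a uniform increase of the viscosity, evaluated in laminar shear. Theorem 1 replaces that estimate by an inequality for every flow. For $\kappa=0$ it is exact as $\De_S\to0$, where laminar flow has $D/D_S\to1+\beta/15$.

Equation (\ref{Restar}) adds a necessary condition for turbulent drag reduction. For rods of number density $n_p$ at temperature $T$ in a fluid of density $\rho$, one has $\mu\gamma=n_pk_BT/2\rho$ \cite{DE}. So when $\Rey_*\ge1$, drag reduction requires either $\Rey>c\beta$ or $\rho\tilde V^2>\frac12c^2n_pk_BT$. In particular, Eq.~(\ref{fbound}) shows that raising the concentration at fixed Re and El always ends in drag enhancement, by an unbounded factor.

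The value $d_\infty$ plays the role of the maximum drag reduction asymptote in the undulating channel, since it is independent of the concentration and of $\gamma$. For long waves it exceeds the Stokes value, which no flow can beat, by only about $k^8/1440$. For $k=2$ and $\Rey=10^3$ our formulas give $d_N\approx78$ and $d_\infty=9$, a limiting drag reduction of about 88\%. Equation (\ref{mdr}) guarantees the approach to $d_\infty$ when $\Rey^2\ll\beta$ and De is large enough. We do not claim it as $\Rey\to\infty$ at fixed $\beta$.

\section{Discussion and Conclusions}

Both sides of the crossover follow from the kinetic equations. On the enhancement side, Brownian rotation prevents the rods from avoiding the strain, whatever the velocity field does. On the reduction side the cause is anisotropy. In the solvent, inertia drives a streamwise sloshing of the core, which creates thin dissipative layers at the walls. Sloshing requires streamwise extension. Aligned rods resist extension with the large viscosity $\beta a$, while they add only $\beta b$ to the shear viscosity. Waving sheets in fibrous fluids were studied earlier at zero Re, with a prescribed initial fibre direction \cite{Cupples}. Here the orientation distribution is selected by the flow, and inertia is essential to the reduction.

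Our results fall short of the full phenomenology of Ref.~\cite{Source} in three ways.
\begin{enumerate}
\item Drag reduction is proved for laminar inertial flows in a channel with small undulations. Turbulent drag reduction in a plane channel, and Virk's logarithmic asymptote, still rest on closures.
\item At large concentration we prove that the drag-reduced steady flow exists, but not that it is stable. The statement for all initial data requires small $\beta$, where the reduction is small.
\item The constants in Eqs.~(\ref{bound}) and (\ref{Restar}) are not optimized. At large De the polymer term in the bound decays as $\De^{-1}$, whereas the laminar one decays as $\De^{-1/3}$ \cite{HL}. The true crossover may therefore lie well above $\Rey_*$.
\end{enumerate}

\end{document}
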